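# A short proof of the Tetris formula for the Wiener density of the Airy line ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dauvergne proved that the increments of the top $k$ parabolic Airy lines on $[0,t]$ have Wiener density $\exp(-S+O_k(t^3+\sqrt t\,S^{5/6}))$, where $S$ is an explicit "Tetris" functional. We give a short proof. The upper bound comes from the Cauchy–Schwarz inequality applied to Dyson Brownian motion, and the lower bound from a Cameron–Martin shift. The proof also improves the error to $O_k(t^3+tS^{2/3})$, which is the optimal order.

## 1. The result

Let $A_1>A_2>\cdots$ be the parabolic Airy line ensemble, and write $A^k=(A_1,\dots,A_k)$. Brownian motions have variance $2$ unless stated otherwise. Fix $k\ge1$ and $t\ge1$. Let $\mu_k$ be the law of $k$ independent Brownian motions on $[0,t]$ started at $0$. Let $X=X_{k,t}$ be the density of the law of $(A^k-A^k(0))|_{[0,t]}$ with respect to $\mu_k$.

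For continuous $f:[0,t]\to\mathbb R^k$, the *Tetris* of $f$ is the lowest translate $Tf=f+a$, $a\in\mathbb R^k$, such that $Tf_1\ge\dots\ge Tf_k\ge0$ on $[0,t]$. Explicitly, $a_i=\sum_{j=i}^k\max(f_{j+1}-f_j)$ with $f_{k+1}=0$. Write $x_\pm=\max(\pm x,0)$ and put
$$
\phi(x)=\tfrac23x_+^{3/2},\qquad \Phi(g)=\sum_i\big[\phi(g_i(0))+\phi(g_i(t))\big],\qquad S(f)=\Phi(Tf).
$$

**Theorem.** *There is a constant $C_k$ such that, for all $t\ge1$ and $\mu_k$-almost every $f$,*
$$
\big|\log X(f)+S(f)\big|\le C_k\big(t^3+t\,S(f)^{2/3}\big).
$$

Considering the cases $S\le t^3$ and $S>t^3$ shows that $tS^{2/3}\le t^3+\sqrt t\,S^{5/6}$. So the theorem contains [D, Theorem 1.1] at full strength.

### Previous work

Corwin and Hammond [CH] proved that $X$ exists. Hammond [H] and Calvert, Hammond and Hegde [CHH] made the Brownian comparison quantitative. The latter showed that an event of Wiener measure $\varepsilon$ has probability at most $\varepsilon\exp(O(\log^{5/6}\varepsilon^{-1}))$ for a recentred Airy line.

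Dauvergne [D] found the functional $S$ and proved the formula. His error is $t^3+\sqrt t\,S^{5/6}$ in the upper bound and $t^3+tS^{2/3}$ in the lower bound. I know of no other proof. Among later works, Wu [W] compares Airy lines with Brownian motion through convex functionals, and Tassopoulos and Sarkar [TS] bound the Wiener density of the top curve of $n$-level Dyson Brownian motion with constants depending on $n$. These results do not give the formula.

### What is new

The upper bound in [D] starts from an auxiliary line ensemble, whose construction requires bounding an expected inverse acceptance probability. It then uses chaining, monotone couplings, estimates for bridges avoiding a parabola, and an induction over the lines to obtain sharp two-time tails. The lower bound resamples on a staircase-shaped region and uses parabola avoidance again.

None of these steps is needed here, and no result of [D] is used.

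* **Upper bound.** Removing the top $k$ curves of an $n$-level Dyson Brownian motion leaves a reweighted $(n-k)$-level one. Cauchy–Schwarz then bounds the path density of the top curves by an explicit factor times the *geometric mean of their two one-time densities*. The constant $\frac23$ in $S$ is half of the Tracy–Widom constant $\frac43$.
* **Lower bound.** We compare the conditional density at the desired path with its values at typical paths. The acceptance probability cancels and is never estimated.

The pointwise inequality in Proposition 3 and the optimal error in the upper bound appear to be new. Unlike [D], our upper bound uses the Dyson approximation from which $A$ is constructed.

Two ideas in the lower bound are borrowed. Shifts that preserve the order of the curves are used in [D, §3], and the shape of our shift comes from the tangent-line picture of [GH] and [D].

## 2. Notation and standard inputs

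Constants $C,c>0$ depend only on $k$ and may change from line to line. A vector is *ordered* if its coordinates strictly decrease, and a path is ordered if it is so at all times. A scalar added to a vector is added to each coordinate.

Let $L=L(f)$ be the least positive integer with $L\ge\max(Tf_1(0),Tf_1(t))$. Then $cS^{2/3}\le L\le 1+CS^{2/3}$, so it suffices to prove the theorem with error $C(t^3+tL)$. We will use
$$
\phi(x+u)\ge\phi(x)+\phi(u)-\sqrt x\,u_-\qquad(x\ge0,\ u\in\mathbb R).\tag{1}
$$
This is superadditivity for $u\ge0$ and convexity for $u<0$.

Let $W_k$ be Wiener measure with a Lebesgue-distributed starting point, that is, the image of $da\otimes\mu_k(df)$ under $(a,f)\mapsto f+a$. If $Y_k$ is the $W_k$-density of $A^k|_{[0,t]}$, then
$$
X(f)=\int_{\mathbb R^k}Y_k(f+a)\,da=\int_{\mathbb R^k}Y_k(Tf+u)\,du.\tag{2}
$$

On a given time interval, let $\mathbb B_{x,y}$ be the law of $k$ independent Brownian bridges from $x$ to $y$, multiplied by the heat kernel from $x$ to $y$. For a $C^1$, piecewise smooth path $h$, the Cameron–Martin formula reads
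$$
\int F\,dW_k=\int F(\omega+h)\exp\Big(-\tfrac12\int h'\cdot d\omega-\tfrac14\int|h'|^2\Big)W_k(d\omega).\tag{3}
$$
It also holds with $\mathbb B_{x,y}$ on the right and, on the left, the bridge measure with endpoints shifted by $h$.

We use four standard facts.

**(a) Dyson Brownian motion** [G]. The $m$-level Dyson Brownian motion is the Doob transform, by $\Delta(x)=\prod_{i<j}(x_i-x_j)$, of $m$ Brownian motions killed on collision.

Given $n$, put $N=n^{1/3}$ and $v_s=N+2s$. For $m\le n$, let $D^m(s)$ be the variance-one $m$-level process, started at the origin and evaluated at time $v_s$. Then $D^m(s)$ has the GUE density
$$
\pi^m_s(x)=c_m\,v_s^{-m^2/2}\Delta(x)^2e^{-|x|^2/(2v_s)}\,\mathbf 1\{x\text{ ordered}\},
$$
and $D^m|_{[0,t]}$ has $W_m$-density
$$
P_m(\omega)=\pi_0^m(\omega(0))\frac{\Delta(\omega(t))}{\Delta(\omega(0))}\mathbf 1\{\omega\text{ ordered}\}.
$$

**(b) The Airy line ensemble** ([PS], [CH]; see [DV, §2] for this form). Let $\ell(s)=2N^2+2Ns$. As $n\to\infty$, any fixed number of top curves of $D^n-\ell$ converge in law to those of $A$, uniformly on $[0,t]$. The process $A(s)+s^2$ is stationary.

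The ensemble $A$ has the Brownian Gibbs property. Given all values outside $\{1,\dots,k\}\times(a,b)$, the curves $A^k|_{[a,b]}$ are independent Brownian bridges conditioned to be ordered and to stay above $A_{k+1}$.

**(c) Hermite functions** [AGZ, §§3.2, 3.7]. On ordered vectors, $\pi^n_s(x)=\det[e_j(x_i)]^2$, where $e_1,\dots,e_n$ are real orthonormal scaled Hermite functions. The one-point intensity $\rho_s=\sum_je_j^2$ satisfies, locally uniformly as $n\to\infty$,
$$
\rho_s(\ell(s)+x)\to\rho(x+s^2),\qquad \rho(x):=\int_x^\infty\mathrm{Ai}(z)^2\,dz .
$$
The usual statement is the case $s=0$. The general case follows by scaling, since $\ell(s)=2N^2\sqrt{v_s/N}+s^2+o(1)$. The bound $|\mathrm{Ai}|\le Ce^{-\phi}$ and (1) give $\rho(x)\le C(1+x_-)e^{-2\phi(x)}$.

**(d) The one-point lower tail** (the limit of [DV, Theorem 3.1]). For $r\ge0$,
$$
\mathbb P(A_{k+1}(0)\le-r)\le Ce^{-cr^3}.
$$

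## 3. A pointwise bound on the path density

Let $n>k$, and let $p_s$ be the density of the top $k$ points of $D^n(s)$. For a path $g$ with any number of coordinates, put
$$
\psi(g)=\frac{|g(t)|^2}{4v_t}-\frac{|g(0)|^2}{4v_0},\qquad \gamma=(v_t/v_0)^{1/4}.
$$
The following lemma is the main step.

**Lemma 1.** *The $W_k$-density of the top $k$ curves of $D^n|_{[0,t]}$ is at most*
$$
\gamma^{2nk-k^2}e^{\psi(g)}\sqrt{p_0(g(0))\,p_t(g(t))}.
$$

*Proof.* Expressing $\Delta$ through $\pi^m_s$ in (a) gives, for every $m$,
$$
P_m(\omega)=\gamma^{m^2}e^{\psi(\omega)}\sqrt{\pi_0^m(\omega(0))\,\pi_t^m(\omega(t))}\;\mathbf 1\{\omega\text{ ordered}\}.
$$
Now take $m=n-k$. Split an $n$-tuple of curves as $(g,h)$, where $g$ consists of the top $k$ curves. Fix $g$, and set $R_s(z)=\pi^n_s(g(s),z)/\pi^m_s(z)$ for ordered $z\in\mathbb R^m$. We have $\psi(g,h)=\psi(g)+\psi(h)$, and $h$ is ordered whenever $(g,h)$ is. Hence
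$$
P_n(g,h)\le\gamma^{n^2-m^2}e^{\psi(g)}\sqrt{R_0(h(0))R_t(h(t))}\;P_m(h).
$$
Integrate against $W_m(dh)$. By Cauchy–Schwarz,
$$
\mathbb E\sqrt{R_0(D^m(0))\,R_t(D^m(t))}\le\sqrt{\mathbb ER_0(D^m(0))\;\mathbb ER_t(D^m(t))}.
$$
Finally, $\mathbb ER_s(D^m(s))=\int\pi^n_s(g(s),z)\,dz=p_s(g(s))$. ∎

Only one-time densities remain. We bound them using the familiar representation of determinantal counts as sums of Bernoulli variables (see [HKPV]).

**Lemma 2.** *For ordered $x\in\mathbb R^k$,*
$$
p_s(x)\le\mathbb P\big(D^n_{k+1}(s)\le x_k\big)\prod_{i=1}^k\rho_s(x_i).
$$

*Proof.* An orthogonal change of the basis $(e_j)$ changes neither $\det[e_j(\cdot)]^2$ nor $\sum_je_j^2$. So we may assume that $\int_{-\infty}^{x_k}e_ie_j=\theta_j\delta_{ij}$, with $\theta_j\in[0,1]$.

Expand the determinant in $\pi_s^n(x,z)$ along its first $k$ rows, square, and integrate over ordered $z$ below $x_k$. By Andréief's identity (the integral form of Cauchy–Binet), the cross terms vanish and
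$$
p_s(x)=\sum_{|J|=k}\big(\det[e_j(x_i)]_{i\le k,\,j\in J}\big)^2\prod_{j\notin J}\theta_j .
$$
By the same identity, the number of points of $D^n(s)$ below $x_k$ has generating function $w\mapsto\prod_j(1-\theta_j+\theta_jw)$. It therefore has the law of a sum of independent Bernoulli$(\theta_j)$ variables. So each product $\prod_{j\notin J}\theta_j$ is at most the probability that this number is at least $n-k$, which is $\mathbb P(D^n_{k+1}(s)\le x_k)$.

By Cauchy–Binet, the remaining sum of squares is the Gram determinant of the $k$ vectors $(e_j(x_i))_{j\le n}$. By Hadamard's inequality it is at most $\prod_i\rho_s(x_i)$. ∎

**Proposition 3.** *Let $q(x)=\mathbb P(A_{k+1}(0)\le x_k)\prod_{i=1}^k\rho(x_i)$. For $W_k$-almost every $g$,*
$$
Y_k(g)\le\sqrt{q(g(0))\,q(g(t)+t^2)}\;\exp\Big(-t\sum_ig_i(t)-\tfrac23kt^3\Big).\tag{4}
$$

*Proof.* By (3), the density of the top $k$ curves of $D^n-\ell$ at $g$ equals that of the top $k$ curves of $D^n$ at $g+\ell$, multiplied by $\prod_ie^{-N(g_i(t)-g_i(0))-N^2t}$. By Lemma 1, it is at most
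$$
F_n(g)=\sqrt{p_0(g(0)+\ell(0))\,p_t(g(t)+\ell(t))}\;\prod_ie^{E_n(g_i(0),g_i(t))},
$$
where
$$
E_n(x,y)=\frac{2N^3-k}4\log\Big(1+\frac{2t}N\Big)+\frac{(y+2N^2+2Nt)^2}{4(N+2t)}-\frac{(x+2N^2)^2}{4N}-N(y-x)-N^2t .
$$
Let $n\to\infty$ with $t$ fixed. Up to $o(1)$, locally uniformly in $(x,y)$, the first three terms are
$$
N^2t-Nt^2+\tfrac43t^3,\qquad N^3+Nt^2-2t^3+(N-t)y,\qquad -N^3-Nx .
$$
Thus $E_n(x,y)\to-ty-\frac23t^3$.

Let $F$ denote the right side of (4). By (b),
$$
\limsup_n\mathbb P\big(D^n_{k+1}(s)-\ell(s)\le x\big)\le\mathbb P\big(A_{k+1}(0)\le x+s^2\big).
$$
Lemma 2 and (c) now show that $\limsup F_n\le F$ pointwise, and that the $F_n$ are uniformly bounded on each bounded set of paths. Such sets have finite $W_k$-measure. For every bounded open set $O$, the portmanteau theorem and the reverse Fatou lemma give
$$
\mathbb P(A^k|_{[0,t]}\in O)\le\liminf_n\int_OF_n\,dW_k\le\int_OF\,dW_k .
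$$
Outer regularity extends this to all bounded Borel sets, which proves (4). ∎

We put (4) in a convenient form. For ordered $x$ we have $(x_k)_-^3\ge\frac1k\sum_i(x_i)_-^3$, so (c) and (d) give
$$
\sqrt{q(x)}\le C\exp\Big(-\sum_i\big[\phi(x_i)+c(x_i)_-^3\big]\Big).\tag{5}
$$
Moreover, $\phi(y+t^2)\ge\phi(y)$, and with $z=y+t^2$ we have $-ty-cz_-^3\le t^3+tz_--cz_-^3\le Ct^3$. Since $A$ is ordered, (4) yields
$$
Y_k(g)\le\mathbf 1\{g\text{ ordered}\}\exp\Big(Ct^3-\Phi(g)-c\sum_ig_i(0)_-^3\Big).\tag{6}
$$
Inserting (6) in (2) already gives Dauvergne's bound $X\le e^{Ct^3}$.

## 4. The upper bound

Apply (6) to $k+1$ curves, so that the last curve serves as the floor of the Tetris stack. Let $B$ be a Brownian motion started at $0$. By (2),
$$
X(f)=\int_{\mathbb R}db\;\mathbb E\int_{\mathbb R^k}Y_{k+1}(Tf+u,\;b+B)\,du .
$$
Put $\delta=b_-+\max_{[0,t]}(-B)\ge0$, so that $b+B\ge-\delta$.

If $(Tf+u,b+B)$ is ordered, then $Tf+u+\delta$ is ordered and nonnegative. Minimality of $Tf$ forces $u_i\ge-\delta$ for all $i$. By (1),
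$$
\Phi(Tf+u)\ge S(f)+\sum_i\phi(u_i)-2k\sqrt L\,\delta .
$$
Also $\int_{-\delta}^\infty e^{-\phi(u)}du\le Ce^{\delta}$. Setting $\alpha=3k\sqrt L$, we obtain from (6)
$$
X(f)\le e^{Ct^3-S(f)}\;\mathbb E\big[e^{\alpha\max(-B)}\big]\int_{\mathbb R}e^{\alpha b_--\phi(b)-cb_-^3}\,db .
$$
The expectation is at most $2e^{t\alpha^2}$ by the reflection principle. The integral is at most $e^{C\alpha^{3/2}}$. Therefore
$$
X(f)\le\exp\big(-S(f)+C(t^3+tL)\big).\qquad∎
$$

## 5. The lower bound

The next lemma bounds the cost of raising the endpoints of ordered bridges that stay above a parabola.

**Lemma 4.** *Let $\xi:[0,\lambda]\to\mathbb R$ be continuous with $\xi(r)\ge-r^2-M$. Fix $w\in\mathbb R^k$ and put*
$$
Q(x)=\mathbb B_{x,w}\big(\omega_1>\dots>\omega_k>\xi\text{ on }[0,\lambda]\big).
$$
*If $\lambda^2\ge a_1\ge\dots\ge a_k\ge0$, then*
$$
Q(x+a)\ge Q(x)\exp\Big(-\sum_i\big[\phi(a_i)+\sqrt{a_i}\,(x_i+M)\big]\Big).
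$$

*Proof.* Let $h_i(r)=(\sqrt{a_i}-r)_+^2$. Then $h(0)=a$, $h(\lambda)=0$ and $h_1\ge\dots\ge h_k\ge0$. So if $\omega$ is ordered and above $\xi$, the same is true of $\omega+h$.

For such an $\omega$ starting at $x$, integration by parts shows that coordinate $i$ contributes
$$
-\sqrt{a_i}\,x_i+\int_0^{\sqrt{a_i}}\omega_i(r)\,dr-\tfrac13a_i^{3/2}\;\ge\;-\sqrt{a_i}\,(x_i+M)-\tfrac23a_i^{3/2}
$$
to the exponent in (3). The bridge version of (3) gives the claim. ∎

**Parameters.** By (6) with $t=1$, the law of $A^{k+1}|_{[0,1]}$ is at most a constant times the law of Brownian motions with integrable starting points. Hence
$$
K:=\mathbb E\max_{i\le k+1}\max_{s\in[0,1]}|A_i(s)+s^2|<\infty .
$$
Fix a positive integer $L$. There are countably many choices of $L$, so it suffices to treat almost every $f$ with $L(f)=L$. Set
$$
\beta=8K+3,\qquad\lambda=\sqrt L+(3k+2)\beta t,\qquad M=\beta t\lambda .
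$$
Then
$$
\lambda\ge t,\qquad L+(3k+2)M\le\lambda^2,\qquad M\lambda\le C(t^3+tL).\tag{7}
$$

**The conditional density.** Let $\mathcal F$ be generated by $A$ outside $\{1,\dots,k\}\times(-\lambda,t+\lambda)$. Apply the Gibbs property and cut the bridges at times $0$ and $t$. Given $\mathcal F$, the $W_k$-density of $A^k|_{[0,t]}$ is
$$
Y^{\mathcal F}(g)=Z^{-1}Q_-(g(0))\,Q_+(g(t))\,\mathbf 1\{g_1>\dots>g_k>A_{k+1}\text{ on }[0,t]\}.\tag{8}
$$
Here $Z$ is an $\mathcal F$-measurable normalizing constant, and $Q_\pm$ are the functions $Q$ of Lemma 4 for
$$
\xi_-(r)=A_{k+1}(-r),\quad w_-=A^k(-\lambda),\qquad\xi_+(r)=A_{k+1}(t+r),\quad w_+=A^k(t+\lambda).
$$
We use the version $Y_k(g)=\mathbb EY^{\mathcal F}(g)$ of the unconditional density.

**A typical event.** Define two events:

* $G$ is the event that $A_{k+1}\le M$ on $[0,t]$ and $\xi_\pm(r)\ge-r^2-M$ on $[0,\lambda]$. It belongs to $\mathcal F$.
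* $H$ is the event that $A^k(0)$ and $A^k(t)$ both lie in $[-M,M]^k$.

The interval $[-\lambda,t+\lambda]$ is covered by at most $4\lambda$ unit intervals. By stationarity and Markov's inequality, with probability at least $\frac12$ we have $|A_i(s)+s^2|\le8K\lambda$ throughout this interval for all $i\le k+1$. Since $8K\lambda+2t\lambda+t^2\le M$, this implies both $G$ and $H$. Thus $\mathbb P(G\cap H)\ge\frac12$.

**Comparison with typical paths.** Let $g=Tf+u$, where $u$ lies in the cube
$$
U=\{u\in\mathbb R^k:\ 0\le u_i-3(k+1-i)M\le M\text{ for all }i\}.
$$
Then $g$ is ordered and $g_k\ge3M$. So on $G$ the indicator in (8) equals $1$ at $g$.

Take any $x\in[-M,M]^k$ and put $a=g(0)-x$. Since $u_i-u_{i+1}\ge2M$ and $u_k\ge 3M$, we have $a_1\ge\dots\ge a_k\ge0$. By (7),
$$
a_i\le Tf_i(0)+(3k+2)M\le\lambda^2 .
$$
As $\phi'\le\lambda$ on $[0,\lambda^2]$, Lemma 4 gives, on $G$,
$$
Q_-(x)\le Q_-(g(0))\exp\Big(\sum_i\phi(Tf_i(0))+CM\lambda\Big).
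$$
The same argument applies to $Q_+$ at time $t$. Therefore, on $G$, every path $\omega$ with both endpoints in $[-M,M]^k$ satisfies
$$
Y^{\mathcal F}(\omega)\le e^{S(f)+CM\lambda}\,Y^{\mathcal F}(g).
$$
These paths have total $W_k$-measure at most $(2M)^k$. Integrating over them and taking expectations gives
$$
\tfrac12\le\mathbb E\big[\mathbf 1_G\,\mathbb P(H\mid\mathcal F)\big]\le(2M)^ke^{S(f)+CM\lambda}\,Y_k(Tf+u).
$$
Finally, integrate over $u\in U$, which has volume $M^k$. By (2) and (7),
$$
X(f)\ge2^{-k-1}\exp\big(-S(f)-C(t^3+tL)\big).
$$
This completes the proof of the theorem. ∎

## 6. The error has the optimal order

This section is not needed for the theorem. The term $t^3$ is necessary, as observed in [D]: the Airy lines follow the parabola $-s^2$, which Brownian motion does with probability $e^{-\Theta(t^3)}$.

To see that $tS^{2/3}$ is necessary, suppose that $Tf_1(0)\le1$ and write $y_i=Tf_i(t)\ge0$. Then
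$$
f_i(t)\ge y_i-1,\qquad y_1\ge L-1,\qquad S(f)\le k+\sum_i\phi(y_i).
$$
By (1), for every real $a$,
$$
\phi(a+f_i(t))+t(a+f_i(t))\ge\phi(y_i)+ty_i-(t+\sqrt L)(a_-+1).
$$
Insert (4) and (5) in the first integral in (2), this time keeping the factor $e^{-t\sum_ig_i(t)}$. Integrating each coordinate against $e^{-\phi(a)-ca_-^3}\,da$ gives
$$
\log X(f)+S(f)\le-tL+C(t+\sqrt L)^{3/2}.
$$
For $L\ge C't^2$, with $C'$ large, the right side is at most $-tL/2\le-c\,tS(f)^{2/3}$.

For every sufficiently large $R$, the conditions $Tf_1(0)\le1$ and $L\ge C't^2$ hold in a neighbourhood of the path $s\mapsto(Rs,0,\dots,0)$. So for every $k$ and $t$, an error of order $tS^{2/3}$ occurs on sets of positive Wiener measure where $S$ is arbitrarily large.
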